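\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}

\title{An economical additive basis from check digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jain, Pham, Sawhney and Zakharov found an explicit set $A\subseteq\N$ such that
every $n\in\N$ is a sum of two elements of $A$, in at most
$n^{O(1/\log\log n)}$ ways. We give a simpler proof of their theorem, which
needs no modular additive basis. It uses only Chebyshev's bound for the $k$th
prime and the fact that a quadratic has at most two roots modulo a prime.
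\end{abstract}

\maketitle

\section{Introduction}

For $A\subseteq\N=\{0,1,\ldots\}$, let $\sigma_A(n)$ count the pairs
$(x,y)\in A^2$ with $x+y=n$. A problem of Sidon asks for a set with
$A+A=\N$ and $\sigma_A(n)=n^{o(1)}$. Erd\H{o}s \cite{Erd54} solved it with a
random set for which $\sigma_A(n)=O(\log n)$, and Kolountzakis \cite{Kol95}
gave a deterministic algorithm that lists the elements of such a set up to $N$
in time $N^{O(1)}$. Erd\H{o}s also asked for an explicit example. This was
supplied by Jain, Pham, Sawhney and Zakharov \cite[Theorem~1.1]{JPSZ24}, whose
theorem we reprove here.

\begin{theorem}\label{thm:main}
For some explicit set $A\subseteq\N$ and absolute constants $C,c>0$, we have
$A+A=\N$ and $\sigma_A(n)\le Cn^{c/\log\log n}$ for all $n\ge3$.
\end{theorem}

As in \cite{JPSZ24}, ``explicit'' means that a deterministic algorithm decides
whether $x\in A$ in time polynomial in $\log x$. The condition $n\ge3$ is there
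only to make $\log\log n$ positive; trivially $\sigma_A(n)\le3$ for $n\le2$.

The proof in \cite{JPSZ24} rests on a theorem of Ruzsa \cite{Ruz90}, which gives
an additive basis of $\mathbb{Z}/p^2\mathbb{Z}$ with a bounded number of
representations. Ruzsa takes three parabolas in $\mathbb{F}_p^2$, shows by a
quadratic residue argument that their sums cover the plane, and transfers the
result to the integers. (The recent refinement \cite{DSZ26} has the same
outline.) In \cite{JPSZ24} these bases serve as digit sets in a mixed radix
expansion, and the required primes $p\equiv3\pmod 8$ come from the distribution
of primes in arithmetic progressions.

Our proof dispenses with the modular bases and with primes in progressions. We
start from the classical basis of Raikov \cite{Rai37} and St\"ohr \cite{Sto37}
(see \cite[Section~3]{Nat09}), which consists of the numbers whose digits vanish
in all even positions or in all odd positions. It is a basis because, in each
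column of an addition, one of the two summands has a free digit. The main
observation is that this remains true if each zero is replaced by a \emph{check
digit}, that is, by any function of the lower digits. We may therefore choose
that function solely to make representations scarce, and we take the square of
the preceding digit. If two summands have their check digits in different
columns, then their digits are forced one after another. If they have them in
the same columns, then each free digit is a root of a known quadratic.

The use of squares modulo a prime to limit representations goes back to the
Sidon sets of Erd\H{o}s and Tur\'an \cite{ET41}. The growing radices, the
unrestricted leading digit and the count from the lowest digit upward are taken
from \cite{JPSZ24}; for an earlier use of mixed radices in problems on Sidon
sets, see \cite{CKRV10}.

\subsection*{Notation}
We list the primes as $p_1=2<p_2=3<\cdots$ and put $P_i=p_1\cdots p_i$, with
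$P_0=1$. The residue of $a$ in $\{0,\ldots,p-1\}$ is written $(a\bmod p)$. All
implied constants are absolute.

\section{Proof of Theorem~\ref{thm:main}}

We write integers in the primorial number system.

\begin{definition}
The \emph{digits} of $x\in\N$ are the unique integers $x_1,x_2,\ldots$ with
\[
x=\sum_{i\ge1}x_iP_{i-1},\qquad 0\le x_i<p_i.
\]
We also set $x_0=0$. The \emph{length} $\ell(x)$ is the least $\ell\ge0$ with
$x<P_\ell$.
\end{definition}

Addition works column by column as usual: if $x+y=n$, then there are carries
$c_i\in\{0,1\}$, with $c_0=0$, such that
\begin{equation}\label{eq:column}
x_i+y_i+c_{i-1}=n_i+c_ip_i\qquad(i\ge1).
\end{equation}
The one result we quote is that $p_k=O(k^2)$, a weak form of Chebyshev's
estimate $p_k\asymp k\log k$ (see \cite[Theorem~9]{HW}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=A_0\cup A_1$, where
\begin{equation}\label{eq:A}
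A_e=\bigl\{x\in\N:\ x_i=(x_{i-1}^2\bmod p_i)\text{ whenever }
1\le i<\ell(x)\text{ and }i\equiv e\!\!\pmod 2\bigr\}.
\end{equation}
Since $0\in A$, we have $0\in A+A$. Fix $n\ge1$ and let $k=\ell(n)$, so that
$P_{k-1}\le n<P_k$.

We first find a representation of $n$. Starting from $x_0=y_0=c_0=0$, choose
digits $x_i,y_i$ for $i=1,\ldots,k-1$ in turn. For even $i$, put
\[
x_i=(x_{i-1}^2\bmod p_i),\qquad y_i=\bigl((n_i-c_{i-1}-x_i)\bmod p_i\bigr).
\]
For odd $i$, do the same with $x$ and $y$ exchanged. In both cases
\eqref{eq:column} defines the next carry $c_i$. The number
$x=\sum_{i=1}^{k-1}x_iP_{i-1}$ lies in $A_0$, and $x<P_{k-1}\le n$. By
\eqref{eq:column}, the lowest $k-1$ digits of $n-x$ are $y_1,\ldots,y_{k-1}$.
As $\ell(n-x)\le k$, it follows that $n-x\in A_1$. Hence $n\in A+A$.

We now count the representations $n=x+y$ with $x,y\in A$. At the cost of a factor
$2$, assume that $x\le y$. Fix $e,f\in\{0,1\}$ with $x\in A_e$ and $y\in A_f$,
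the length $\ell=\ell(x)\le k$, and the carries $c_1,\ldots,c_k$. There are at
most $4(k+1)2^k$ ways to do this, and by \eqref{eq:column} it fixes each sum
$s_i=x_i+y_i$ with $i\le k$.

Let $1\le i\le\ell-2$, and suppose that $x_{i-1}$, and hence $y_{i-1}$, is known.
We claim that $x_i$ has at most two possible values. Note that
$i+1<\ell(x)\le\ell(y)$, so positions $i$ and $i+1$ are within the range of
\eqref{eq:A} for both summands. If $i\equiv e$ or $i\equiv f\pmod 2$, then
\eqref{eq:A} determines one of $x_i,y_i$, and $s_i$ determines the other.
Otherwise $i+1\equiv e\equiv f\pmod 2$, and adding the two check digits in
position $i+1$ gives
\[
x_i^2+(s_i-x_i)^2\equiv s_{i+1}\pmod{p_{i+1}}.
\]
This is a quadratic in $x_i$ with leading coefficient $2$, so it has at most two
roots modulo the odd prime $p_{i+1}$. Since $0\le x_i<p_{i+1}$, the claim follows.

Thus the digits $x_i$ with $i\le\ell-2$ can be chosen in at most $2^k$ ways. At
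most two digits of $x$ remain, each with at most $p_k$ values, and $x$
determines $y$. Therefore
\begin{equation}\label{eq:count}
\sigma_A(n)\le 8(k+1)4^kp_k^2.
\end{equation}
The right side is $\exp(O(k))$ because $p_k=O(k^2)$. From $p_i\ge i+1$ we get
$n\ge P_{k-1}\ge k!$, so $k=O(\log n/\log\log n)$ for $n\ge3$. This gives
$\sigma_A(n)\le Cn^{c/\log\log n}$.

It remains to see that $A$ is explicit. An integer $x\ge2$ has $O(\log x)$
digits, so the primes involved have size $O((\log x)^2)$ and can be listed by
trial division. Dividing successively by $p_1,p_2,\ldots$ yields the digits of
$x$ as remainders, after which we check \eqref{eq:A} directly. All of this takes
time polynomial in $\log x$.
\end{proof}

\begin{remark}
For example, $n=2026$ has digits $(0,2,2,4,9)$, listed from the lowest, in the
radices $2,3,5,7,11$. The proof produces $78\in A_0$ with digits $(0,0,3,2)$ and
$1948\in A_1$ with digits $(0,2,4,1,9)$.
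\end{remark}

\subsection{Assuming that large primes can be found quickly}
The conditional improvement in \cite[Section~2.2]{JPSZ24} follows in the same
way. Suppose that some deterministic algorithm, given $N\ge2$, returns a prime in
$[N,2N]$ in time polynomial in $\log N$. The proofs of $A+A=\N$ and of
\eqref{eq:count} apply to any strictly increasing sequence of primes, so we may
instead let $p_i$ be the prime returned for $N=2^i$. Under the assumption, the
resulting set $A$ is again explicit. Now $p_k\le2^{k+1}$ and
$n\ge P_{k-1}\ge2^{k(k-1)/2}$, so \eqref{eq:count} gives
$\sigma_A(n)\le\exp(O(\sqrt{\log n}))$ for $n\ge2$.

\end{document}
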